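\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OR}{\Omega{\cal R}}

\begin{document}

\title{\large\bf A supersymmetric $U(3)_C\times U(3)_L\times U(3)_R$ model\\
without chiral exotics from rigid D6-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A three-family ${\cal N}=1$ trinification model is constructed from intersecting D6-branes on the $T^6/(\Z_2\times\Z_2)$ orientifold with discrete torsion. All tadpoles cancel and the K-theory probe conditions hold. The chiral matter charged under $U(3)^3$ consists of the three families alone. There are no visible adjoints and no massless strings ending on both the visible and the hidden sector. An abelian factor stays massless and gives standard electric charges to all massless states. The only additional visible fields are vector-like triplets, which can break the symmetry to the Standard Model along a D-flat direction. It is also proved that, without discrete torsion, supersymmetric factorizable branes cannot produce this chiral spectrum.
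\end{abstract}

\newpage

Open strings ending on D-branes~\cite{Pol} carry chiral fermions when the branes meet at angles~\cite{BDL}. On a toroidal orientifold the multiplicities of these fermions are fixed by a few winding numbers~\cite{BGKL,IMR,CSU}. The same numbers have to cancel the Ramond-Ramond (RR) tadpoles. The mirror branes, and the extra stacks needed for this cancellation, usually bring in unobserved chiral matter. The problem is severe for the trinification group $SU(3)^3$~\cite{Trin}, since three stacks of three branes carry a large RR charge.

The $U(3)^3$ version of trinification was studied as a field theory by Leontaris and Rizos~\cite{LR}, and Leontaris~\cite{L} realized it with D6-branes on $T^6$. The solutions of~\cite{L} have three families, but they break supersymmetry and contain chiral symmetric and antisymmetric representations. Moreover, the abelian factor that could remove the fractional charges of these states was found to be massive. Supersymmetric D6-brane models also suffer from exotics. The three-family model of Chen, Li and Nanopoulos~\cite{CLN} on $T^6/(\Z_2\times\Z_2)$ has adjoints, chiral sextets and chiral matter shared with the hidden sector. A later scan of that orbifold produced only four-family models, all with exotics~\cite{MLS}. A survey of $T^6/\Z_6'$ produced only two-family models, again with exotics~\cite{GH}.\footnote{Trinification without chiral exotics is known in other settings: Gepner orientifolds~\cite{ADKS}, D3-branes at singularities~\cite{Sing} and F-theory~\cite{Fth}. The new results here concern D6-branes at angles.}

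In this letter we remove these defects together, using the rigid branes of Blumenhagen, Cveti\v{c}, Marchesano and Shiu~\cite{BCMS}, which have recently been applied to three-family Pati-Salam models~\cite{PS}. We give an explicit supersymmetric solution of all tadpole conditions and compute its entire massless visible spectrum, vector-like states included. To our knowledge it is the first supersymmetric trinification model from intersecting D6-branes with three families and no chiral exotics. We then show that no such model exists with factorizable branes on the background of~\cite{CLN,MLS}.

Let $c,l,r$ be the stacks carrying $U(3)_C$, $U(3)_L$ and $U(3)_R$, and let $Q_{C,L,R}$ be their abelian charges. One family is made of
\begin{equation}
{\cal Q}=(3,\bar3,1)_{(1,-1,0)},\qquad
{\cal Q}^c=(\bar3,1,3)_{(-1,0,1)},\qquad
{\cal L}=(1,3,\bar3)_{(0,1,-1)} .
\end{equation}
We write $a^*$ for the mirror of a stack $a$, and $O$ for the total class of the O6-planes. The intersection numbers $I_{ab}$ and $I_{ab^*}$ give the net numbers of $(N_a,\bar N_b)$ and $(N_a,N_b)$. The net numbers of antisymmetric and symmetric tensors are $\frac12(I_{aa^*}+I_{aO})$ and $\frac12(I_{aa^*}-I_{aO})$. Three families without chiral exotics therefore require
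\begin{equation}
I_{cl}=I_{lr}=I_{rc}=3,\qquad I_{cl^*}=I_{lr^*}=I_{rc^*}=0,\qquad
I_{aa^*}=I_{aO}=0\quad(a=c,l,r),
\label{clean}
\end{equation}
and, in addition, vanishing intersection numbers of $c,l,r$ with every other stack.

With $X_{L,R}={\rm diag}(1,1,-2)$ in $SU(3)_{L,R}$, the usual hypercharge is $Y=-\frac16X_L+\frac13X_R$. It assigns fractional electric charges to a colourless triplet such as $(1,3,1)$. The remedy proposed in~\cite{LR} is
\begin{equation}
Y'=-\tfrac16X_L+\tfrac13X_R+\tfrac16{\cal Z}' ,
\label{hyper}
\end{equation}
where ${\cal Z}'$ contains $Q_C+Q_L+Q_R$ and vanishes on the families. This is possible only if ${\cal Z}'$ has no St\"uckelberg mass.

We now state the model-building rules that we take from~\cite{BCMS}. Type IIA theory is compactified on three rectangular tori, with $z_j=x_j+iU_jy_j$ and $x_j,y_j$ of period one. Below, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. The element $\theta_k$ of $\Z_2\times\Z_2$ inverts $z_i$ and $z_j$, and ${\cal R}$ conjugates all three coordinates. Discrete torsion requires an odd number of the four types of O6-plane to be exotic, that is, of positive charge and tension. We take the $\OR$ planes to be exotic and the three types $\OR\theta_k$ to be ordinary.

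Assign orthonormal vectors $e_1,e_2,e_3,e_4$ to the fixed points $(0,0)$, $(0,\frac12)$, $(\frac12,0)$, $(\frac12,\frac12)$ of a two-torus. On each torus a rigid brane wraps a cycle with coprime winding numbers $(n,m)$, passing through two fixed points $\mu,\nu$. We record these data as
\begin{equation}
X=(n,m;v),\qquad v=\pm e_\mu\pm e_\nu ,
\end{equation}
where the signs encode the discrete Wilson lines and the $\Z_2$ eigenvalues. A stack is a triple $a=(X_1,X_2,X_3)$, and its mirror has entries $X^*=(n,-m;v)$. Its RR charges, untwisted and twisted,\footnote{The entries of $v_i\otimes v_j$ are the signs called $\epsilon$ in~\cite{BCMS}.} are even or odd under $\OR$:
\begin{equation}
\begin{array}{llll}
\mbox{even:}& n_1n_2n_3,& n_im_jm_k,& n_k\,v_i\otimes v_j,\\[2pt]
\mbox{odd:}& m_1m_2m_3,& m_in_jn_k,& m_k\,v_i\otimes v_j .
\end{array}
\label{charges}
\end{equation}
A stack of $N$ branes gives $U(N)$, or $USp(2N)$ if it is its own mirror. A bulk brane has four times the untwisted charges and no twisted charge. For two rigid stacks put $I_j=n_{aj}m_{bj}-m_{aj}n_{bj}$ and $\delta_j=v_{aj}\cdot v_{bj}$. Then
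\begin{align}
I_{ab}&=\tfrac14\left(I_1I_2I_3+I_1\delta_2\delta_3+\delta_1I_2\delta_3+\delta_1\delta_2I_3\right),
\label{Iab}\\
I_{aO}&=2\left(m_1m_2m_3+m_1n_2n_3+n_1m_2n_3+n_1n_2m_3\right)_a .
\label{IaO}
\end{align}

These numbers give only the net chirality. To find every massless state we count zero modes torus by torus, as is done for magnetized orbifolds~\cite{AKO}. Define
\begin{equation}
\chi(X,Y)=\tfrac12\left(v_X\cdot v_Y+n_Xm_Y-m_Xn_Y\right),\qquad
E(a,b)=\prod_{j=1}^3\chi(X_{aj},X_{bj}).
\label{chi}
\end{equation}
On a torus with $I\neq0$ there are $|I|$ zero modes, all of the same two-dimensional chirality. If $I=0$ and $v_X=\pm v_Y$, there is one mode of each chirality, and the two have opposite parity under $z\to-z$. If $I=0$ otherwise, the branes differ in position or Wilson line and there is no zero mode. In every case the chirality-weighted trace of the inversion is $\delta$, the signed number of common fixed points. Each parity eigenspace has a definite chirality, and the signed dimensions of the two are $\frac12(I+\delta)=\chi(X,Y)$ and $\frac12(I-\delta)=-\chi(Y,X)$.

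A massless fermion is a product of three such modes. Each $\theta_k$ acts as a product of two inversions, so the fermion survives the orbifold projection exactly when its three parities agree. The $ab$ sector thus contains two groups of chiral multiplets, with signed multiplicities
\begin{equation}
E(a,b)\qquad\mbox{and}\qquad -E(b,a).
\label{count}
\end{equation}
A positive number counts $(N_a,\bar N_b)$ and a negative number counts the conjugate. The sum $E(a,b)-E(b,a)$ reproduces (\ref{Iab}) term by term. For $b=a$ the two states are the gaugino and its conjugate, so a rigid stack has no adjoint matter.

The tadpole conditions constrain the even charges:
\begin{equation}
\sum_aN_an_{a1}n_{a2}n_{a3}=-16,\qquad
\sum_aN_an_{ai}m_{aj}m_{ak}=-16,\qquad
\sum_aN_an_{ak}\,v_{ai}\otimes v_{aj}=0 .
\label{tad}
\end{equation}
The odd charges give the $B\wedge F$ couplings of the Green-Schwarz mechanism. A generator $\sum_aq_aQ_a$ is massless if and only if each odd charge, summed with weights $q_aN_a$, vanishes. Cancellation of K-theory charges is imposed by requiring that $\sum_aN_aI_{aP}$ be even for every $USp(2)$ probe brane $P$~\cite{Ur,BCMS}. Finally, a stack is supersymmetric when
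\begin{equation}
V_a=\prod_{j=1}^3\left(n_{aj}+iU_jm_{aj}\right)
\label{susy}
\end{equation}
is real and positive. In that case $V_a$ measures its volume.

We look for a solution that is symmetric under cyclic permutations of the tori. Introduce the vectors
\begin{equation}
\begin{array}{lll}
\alpha=e_1+e_3,&\beta=e_4-e_3,&\gamma=e_1+e_4,\\[2pt]
\xi_1=e_1-e_3,&\xi_2=e_4+e_2,&\xi_3=e_4-e_2,
\end{array}
\end{equation}
and put $\sigma=\xi_1+\xi_2+\xi_3$. They satisfy
\begin{equation}
\begin{gathered}
\alpha\cdot\beta=-1,\qquad \alpha\cdot\xi_t=0,\qquad
\alpha\cdot\gamma=\beta\cdot\gamma=\beta\cdot\xi_t=\gamma\cdot\xi_t=1,\\
\beta=\tfrac12(\sigma-\alpha),\qquad \gamma=\tfrac12(\sigma+\alpha).
\end{gathered}
\label{rel}
\end{equation}
For an even integer $p>0$ define
\begin{equation}
\begin{gathered}
A=(1,0;\alpha),\qquad B=(p,1;\beta),\qquad \Xi_t=(1,0;\xi_t),\\
J=(p-1,1;\gamma),\qquad K=(-p-1,1;\gamma).
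\end{gathered}
\end{equation}
In each case the two fixed points differ by $(n/2,m/2)$ modulo the lattice, as they must. The three $U(3)$ stacks are
\begin{equation}
c=(A,B,B^*),\qquad l=(B^*,A,B),\qquad r=(B,B^*,A).
\end{equation}
As in~\cite{L}, each stack is parallel to the mirror of another on one torus. Here every mirror differs from each of $c,l,r$ by a transposition of two entries. For such a pair $E(a,b)=E(b,a)$, so all $I_{ab^*}$ and $I_{aa^*}$ vanish. Equation (\ref{IaO}) gives $I_{aO}=0$. Since $\chi(A,B)=0$, $\chi(A,B^*)=\chi(B,A)=-1$ and $\chi(B^*,B)=p+1$, the number of families is
\begin{equation}
I_{cl}=I_{lr}=I_{rc}=\chi(A,B^*)\,\chi(B,A)\,\chi(B^*,B)=p+1 .
\end{equation}

It remains to cancel the tadpoles without adding chiral matter to these stacks. The cycles $J$ and $K$ were chosen for this purpose, so that $\chi(J,A)=\chi(J,B)=0$ and $\chi(K,A)=\chi(B^*,K)=0$. We add the following stacks:
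\begin{itemize}
\item $d_1=(A,J,J^*)$, $d_2=(J^*,A,J)$ and $d_3=(J,J^*,A)$, with $N_d$ branes each;
\item $h=(K,K,K)$, with $N_h$ branes;\footnote{The use of a stack with large negative $n_1n_2n_3$ to restore supersymmetry follows~\cite{MS,BCMS}.}
\item $o=(A,A,A)$, with $N_o$ branes;
\item nine stacks $s=(\Xi_{t_1},\Xi_{t_2},\Xi_{t_3})$ with $t_1+t_2+t_3\equiv0$ mod 3, with $N_s$ branes each;
\item $N_w$ bulk branes $w$, parallel to the $\OR$ planes at a generic position.
\end{itemize}
Each pair $(t_i,t_j)$ occurs exactly once among the stacks $s$. Together they therefore contribute $N_s\,\sigma\otimes\sigma$ to each twisted sector. By cyclic symmetry, the conditions (\ref{tad}) reduce to
\begin{align}
&9p^2+3(p-1)^2N_d-(p+1)^3N_h+N_o+9N_s+4N_w=-16,\label{t0}\\
&3+N_d+(p+1)N_h=16,\label{t1}\\
&3\left[p(\alpha\otimes\beta+\beta\otimes\alpha)+\beta\otimes\beta\right]
+N_d\left[(p-1)(\alpha\otimes\gamma+\gamma\otimes\alpha)+\gamma\otimes\gamma\right]\nonumber\\
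&\qquad-(p+1)N_h\,\gamma\otimes\gamma+N_o\,\alpha\otimes\alpha+N_s\,\sigma\otimes\sigma=0 .\label{t2}
\end{align}
We insert (\ref{rel}) in (\ref{t2}) and collect the coefficients of $\alpha\otimes\sigma+\sigma\otimes\alpha$, $\sigma\otimes\sigma$ and $\alpha\otimes\alpha$. This gives, in turn,
\begin{equation}
\begin{gathered}
(p+1)N_h=(2p-1)(3+N_d),\qquad 4N_s=(p+1)N_h-3-N_d,\\
N_o=3p-(p-1)N_d+N_s .
\end{gathered}
\end{equation}
The first relation and (\ref{t1}) imply $p\,(3+N_d)=8$. With $p$ even and $N_d\geq0$, the only solution is $p=2$, so within this ansatz the tadpoles select three families. The remaining equations give
\begin{equation}
N_d=1,\qquad N_h=4,\qquad N_s=2,\qquad N_o=7,\qquad N_w=7 .
\end{equation}
The resulting configuration is listed in Table~\ref{model}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
stack&$N_a$&group&$(n_1,m_1;v_1)$&$(n_2,m_2;v_2)$&$(n_3,m_3;v_3)$\\
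\hline
$c$&3&$U(3)_C$&$(1,0;\alpha)$&$(2,1;\beta)$&$(2,-1;\beta)$\\
$l$&3&$U(3)_L$&$(2,-1;\beta)$&$(1,0;\alpha)$&$(2,1;\beta)$\\
$r$&3&$U(3)_R$&$(2,1;\beta)$&$(2,-1;\beta)$&$(1,0;\alpha)$\\
$d_1$&1&$U(1)_1$&$(1,0;\alpha)$&$(1,1;\gamma)$&$(1,-1;\gamma)$\\
$d_2$&1&$U(1)_2$&$(1,-1;\gamma)$&$(1,0;\alpha)$&$(1,1;\gamma)$\\
$d_3$&1&$U(1)_3$&$(1,1;\gamma)$&$(1,-1;\gamma)$&$(1,0;\alpha)$\\
\hline
$h$&4&$U(4)$&$(-3,1;\gamma)$&$(-3,1;\gamma)$&$(-3,1;\gamma)$\\
$o$&7&$USp(14)$&$(1,0;\alpha)$&$(1,0;\alpha)$&$(1,0;\alpha)$\\
$s$ (nine)&2&$USp(4)^9$&$(1,0;\xi_{t_1})$&$(1,0;\xi_{t_2})$&$(1,0;\xi_{t_3})$\\
$w$ (bulk)&7&$U(7)$&$(1,0)$&$(1,0)$&$(1,0)$\\
\hline
\end{tabular}
\caption{\label{model}The three-family model. The first six stacks form the visible sector and the others the hidden sector.}
\end{table}

All stacks satisfy (\ref{susy}) at
\begin{equation}
U_1=U_2=U_3=3\sqrt3 .
\end{equation}
Indeed $V_{c,l,r}=4+27=31$, $V_{d_i}=1+27=28$, $V_h=(6e^{2\pi i/3})^3=216$ and $V_o=V_s=1$. The NSNS tadpoles then cancel together with the RR ones. As a check, the total brane tension is $9\cdot31+3\cdot28+4\cdot216+(7+18+28)=1280$, which equals the amount $16(3\cdot27-1)$ required by the O6-planes.

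\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|rrrrrrr|}
\hline
$X\backslash Y$&$A$&$B$&$B^*$&$J$&$J^*$&$K$&$\Xi_u$\\
\hline
$A$    &$1$ &$0$ &$-1$&$1$ &$0$ &$1$&$0$\\
$B$    &$-1$&$1$ &$-1$&$1$ &$-1$&$3$&$0$\\
$B^*$  &$0$ &$3$ &$1$ &$2$ &$0$ &$0$&$1$\\
$J$    &$0$ &$0$ &$-1$&$1$ &$0$ &$3$&$0$\\
$J^*$  &$1$ &$2$ &$1$ &$2$ &$1$ &$0$&$1$\\
$K$    &$0$ &$-2$&$1$ &$-1$&$2$ &$1$&$0$\\
$\Xi_t$&$0$ &$1$ &$0$ &$1$ &$0$ &$1$&$\delta_{tu}$\\
\hline
\end{tabular}
\caption{\label{chit}The numbers $\chi(X,Y)$ of (\ref{chi}) for $p=2$.}
\end{table}

The spectrum follows from (\ref{count}) and Table~\ref{chit}. We begin with strings joining the two sectors. Any visible stack $a$, or its mirror, is a permutation of $(A,B,B^*)$ or of $(A,J,J^*)$. Hence each of the relevant products contains a vanishing factor:
\begin{equation}
\begin{array}{ll}
E(a,h):\ \chi(B^*,K)\ \mbox{or}\ \chi(J^*,K),\qquad& E(h,a):\ \chi(K,A),\\[2pt]
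E(a,o):\ \chi(B^*,A)\ \mbox{or}\ \chi(J,A),& E(o,a):\ \chi(A,B)\ \mbox{or}\ \chi(A,J^*),\\[2pt]
E(a,s):\ \chi(A,\Xi_t),& E(s,a):\ \chi(\Xi_t,A).
\end{array}
\end{equation}
The branes $w$ are parallel to $a$, and displaced from it, on the torus where $a$ wraps $A$. There is therefore no massless string between the two sectors, whether chiral or vector-like.\footnote{The hidden sector is itself chiral. One finds $I_{hh^*}=72$ and $I_{hO}=56$, so $U(4)$ has 64 antisymmetric and 8 symmetric tensors. Also $I_{ho}=I_{hs}=I_{hw}=I_{hw^*}=-1$. The $SU(4)^3$ anomaly is $8\cdot8-(14+9\cdot4+2\cdot7)=0$, a further check of the tadpole solution.}

Within the visible sector it suffices to pair $c$ and $d_1$ with the twelve permutations just mentioned. Up to cyclic permutations and mirror images, the only non-zero products for distinct branes are
\begin{align}
E(c,l)&=\chi(A,B^*)\chi(B,A)\chi(B^*,B)=3,\nonumber\\
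E(c,c^*)=E(c^*,c)&=\chi(B,B^*)\chi(B^*,B)=-3,\\
E(c,d_1^*)=E(d_1^*,c)&=\chi(B,J^*)\chi(B^*,J)=-2 .\nonumber
\end{align}
The first line, with $E(l,c)=0$, gives three families and no mirror families. The third gives two vector-like pairs of triplets with $Q_C=Q_1=1$. The second gives three vector-like pairs of two-index tensors, whose symmetry we still have to determine.

On the covering torus, $B$ and $B^*$ meet in four points, all with $x=0$ or $x=\frac12$. Thus $c$ and $c^*$ meet along sixteen circles, and every one of them lies on an $\OR\theta_1$ plane. These planes are ordinary, and an intersection of a brane with its mirror on an ordinary O6-plane yields an antisymmetric tensor~\cite{BGKL,IMR}. The orbifold projection only selects among these states, so no sextet occurs. The three pairs are triplets with $Q_C=-2$, together with their conjugates.

Next we determine the massless abelian factors. Only $h$ has $m_1m_2m_3\neq0$, which forces $q_h=0$. Using $\gamma=\alpha+\beta$, the condition from the twisted charge $m_3\,v_1\otimes v_2$ is
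\begin{equation}
-(3q_c+q_1)\,\alpha\otimes\beta+(3q_l+q_2)\,\beta\otimes\alpha+(q_2-q_1)\,\alpha\otimes\alpha=0 .
\end{equation}
This equation and its cyclic images give $q_c=q_l=q_r$ and $q_1=q_2=q_3=-3q_c$. The untwisted condition $6(q_l-q_c)+q_2-q_1=0$ and its images are then satisfied as well. Apart from the $U(1)$ in the hidden $U(7)$, exactly one abelian factor is massless:
\begin{equation}
{\cal Z}'=Q_C+Q_L+Q_R-3\,(Q_1+Q_2+Q_3).
\label{Zp}
\end{equation}
The combination $Q_C+Q_L+Q_R$ alone is massive, as in~\cite{L}. Its coupling to the RR fields is cancelled by that of the branes $d_i$, which add no chiral matter.

The same cancellation settles the K-theory conditions. A probe $P$ is its own mirror, so $I_{aP}$ depends only on the odd charges of $a$, and it vanishes for $o,s,w$. The masslessness of (\ref{Zp}) says that $c+l+r$ and $d_1+d_2+d_3$ have equal odd charges. They therefore have the same integer intersection number $\kappa$ with $P$, and
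\begin{equation}
\sum_aN_aI_{aP}=3\kappa+\kappa+4I_{hP}\in4\Z
\end{equation}
for every probe.

Both kinds of triplet found above have ${\cal Z}'=-2$. The complete list of massless chiral multiplets charged under $SU(3)^3\times U(1)_{{\cal Z}'}$ is therefore
\begin{equation}
\boxed{\begin{gathered}
3\times\left[(3,\bar3,1)_0+(\bar3,1,3)_0+(1,3,\bar3)_0\right]\\
+\;5\times\left[(3,1,1)_{-2}+(1,3,1)_{-2}+(1,1,3)_{-2}+{\rm c.c.}\right],
\end{gathered}}
\label{spectrum}
\end{equation}
and all of them are neutral under the hidden group. The hypercharge (\ref{hyper}) is now available. Under $SU(3)_C\times SU(2)_L\times U(1)_{Y'}$ the extra triplets decompose as
\begin{equation}
\begin{gathered}
(3,1,1)_{-2}\to(3,1)_{-1/3},\qquad
(1,3,1)_{-2}\to(1,2)_{-1/2}+(1,1)_0,\\
(1,1,3)_{-2}\to2\,(1,1)_0+(1,1)_{-1}.
\end{gathered}
\end{equation}
These are the quantum numbers of ordinary quarks, leptons and neutral singlets. No massless state has an exotic electric charge.

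We turn to the orbifold without discrete torsion, used in~\cite{CLN,MLS}, and show that supersymmetric factorizable branes cannot satisfy (\ref{clean}) there in the absence of background fluxes. The tori may be rectangular or tilted, and the remaining branes may have arbitrary intersections with $c,l,r$. We use the rules of~\cite{CSU} in the notation of~\cite{MLS}. A primitive cycle is labelled by integers $(n,\ell)$, with $n\equiv\ell$ mod 2 on a tilted torus. The number $I_{ab}$ is the product of the three integers $n_a\ell_b-\ell_an_b$, each halved on a tilted torus. Also
\[
I_{aO}\propto-\ell_1\ell_2\ell_3+\ell_1n_2n_3+n_1\ell_2n_3+n_1n_2\ell_3 .
\]
For $U(N_a)$ stacks the tadpole conditions are
\begin{equation}
\sum_aN_a\,T_a=(8,8,8,8),\qquad
T=(T^0,T^1,T^2,T^3)=(n_1n_2n_3,\,-n_1\ell_2\ell_3,\,-\ell_1n_2\ell_3,\,-\ell_1\ell_2n_3),
\label{tadno}
\end{equation}
where branes on the O6-planes contribute non-negative amounts. Supersymmetry is (\ref{susy}) with $\ell$ in place of $m$.

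Since $I_{cl^*}=0$, the stacks $c$ and $l^*$ are parallel on some torus. The corresponding factor of $I_{cl}$ is $\pm2n\ell$ if that torus is rectangular and $\pm n\ell$ if it is tilted. As $I_{cl}=3$, the torus is tilted and $n,\ell$ are odd. The same holds for the pairs $(l,r^*)$ and $(r,c^*)$. Two of these pairs cannot use the same torus, for then two of $c,l,r$ would be parallel there. So all three tori are tilted, and each carries two of the stacks on mirror-related oblique cycles. Their labels $(|n|,|\ell|)=(p_j,k_j)$ are odd and coprime. By $I_{aa^*}=0$ the third stack lies along an axis. We number the tori so that this stack is $c,l,r$ on tori $1,2,3$ respectively.

A horizontal axis $(\pm2,0)$ meets an oblique cycle $\nu_j=k_j$ times, and a vertical one $\nu_j=p_j$ times. The condition $I_{cO}=0$ gives $(p_2,k_2)=(p_3,k_3)$ if $c$ is horizontal on the first torus, and $(p_2,k_2)=(k_3,p_3)$ if it is vertical. Together with the cyclic conditions, this makes $p_jk_j$ independent of $j$. Then $3=\nu_1\nu_2\,p_3k_3$ and its cyclic images force $p_jk_j=3$ and $\nu_j=1$. Thus $(p_j,k_j)$ is $(3,1)$ for a horizontal axis and $(1,3)$ for a vertical one, and by $I_{cO}=0$ the number of vertical axes is even. Rotating two tori through $\pm\pi/2$ only permutes the O6-planes and the entries of $T$, so we may take all axes horizontal. Supersymmetry now gives $U_1=U_2=U_3=U$ and $T_c=(18,2,0,0)$, with $T_l$ and $T_r$ obtained cyclically. By (\ref{tadno}) the other branes must supply
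\begin{equation}
\sum_{a\neq c,l,r}N_aT_a=(-154,2,2,2).
\label{rest}
\end{equation}

Put $S=T^1+T^2+T^3$. A supersymmetric brane has $V=T^0+U^2S$ and $|T^0|\leq V$, so $S\geq0$. Suppose $T^0<0$ and let $\tau_j=U\ell_j/n_j$. Then $\prod_j(1+i\tau_j)=V/T^0$ is negative, so the angles $\arctan\tau_j$ add up to $\pm\pi$. The $\tau_j$ are therefore non-zero and of one sign, and $T^i=-T^0\tau_j\tau_k/U^2>0$. It follows that
\begin{equation}
|T^0|\leq|T^0|\,(\ell_1\ell_2\ell_3)^2=T^1T^2T^3\leq(S/3)^3 .
\end{equation}
Equation (\ref{rest}) gives $\sum N_aS_a=6$. The branes with $T^0<0$ can hence contribute at most $(6/3)^3=8$ in absolute value to the first entry, whereas 154 is needed. This proves the claim.

We close with the low energy properties of the model in Table~\ref{model}. The spectrum (\ref{spectrum}) contains the triplets that were postulated in~\cite{LR} to break the extra abelian factor. Because they come in conjugate pairs, they can do so with vanishing D-terms. Give conjugate vevs to the third component of one pair $(1,3,1)_{-2}+{\rm c.c.}$ Do the same for the first component of one pair $(1,1,3)_{-2}+{\rm c.c.}$ and for the second component of another. All D-terms cancel pair by pair. A generator $t_L+t_R+z{\cal Z}'$ leaves these vevs invariant precisely when $t_R=2zX_R$ and $t_L=-zX_L$ modulo $SU(2)_L$. The unbroken visible group is thus $SU(3)_C\times SU(2)_L\times U(1)_{Y'}$. We have not examined whether higher order superpotential terms lift this direction.

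The three $SU(3)$ stacks have equal volumes, so their tree-level couplings take a common value $g$. The stacks $c,l,r$ contribute $\frac{13}{6}g^{-2}$ to $g_{Y'}^{-2}$, as in~\cite{LR}, and the $d_i$ contribute $\frac32\cdot\frac{28}{31}g^{-2}$. This gives $\sin^2\theta_W=186/841\simeq0.22$ at the string scale, rather than the conventional $3/8$.

The abelian symmetries allow the Yukawa coupling
\begin{equation}
W=\lambda_{ijk}\,{\cal Q}_i\,{\cal Q}^c_j\,{\cal L}_k ,
\end{equation}
where $i,j,k$ now label families, and they forbid ${\cal L}^3$ perturbatively. The triplications of ${\cal Q}$, ${\cal Q}^c$ and ${\cal L}$ arise on three different tori. Since the disc amplitude factorizes over the tori~\cite{CIM}, the tree-level quark mass matrices have rank at most one, a limitation shared with~\cite{CLN}. The other quark masses, the lepton masses and the masses of the vector-like triplets must come from further effects, such as higher order terms or D-brane instantons~\cite{Inst}. These effects, and the stabilization of the closed string moduli, are left for future work.

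\begin{thebibliography}{99}
\bibitem{Pol} J.~Polchinski, Phys. Rev. Lett. {\bf 75} (1995) 4724 [hep-th/9510017].
\bibitem{BDL} M.~Berkooz, M.~R.~Douglas and R.~G.~Leigh, Nucl. Phys. B {\bf 480} (1996) 265 [hep-th/9606139].
\bibitem{BGKL} R.~Blumenhagen, L.~G\"orlich, B.~K\"ors and D.~L\"ust, JHEP {\bf 0010} (2000) 006 [hep-th/0007024].
\bibitem{IMR} L.~E.~Ib\'a\~nez, F.~Marchesano and R.~Rabad\'an, JHEP {\bf 0111} (2001) 002 [hep-th/0105155].
\bibitem{CSU} M.~Cveti\v{c}, G.~Shiu and A.~M.~Uranga, Nucl. Phys. B {\bf 615} (2001) 3 [hep-th/0107166].
\bibitem{Trin} A.~Rizov, Bulg. J. Phys. {\bf 8} (1981) 461; A.~de R\'ujula, H.~Georgi and S.~L.~Glashow, in {\it Fifth Workshop on Grand Unification} (World Scientific, 1984), p.~88.
\bibitem{LR} G.~K.~Leontaris and J.~Rizos, Phys. Lett. B {\bf 632} (2006) 710 [hep-ph/0510230].
\bibitem{L} G.~K.~Leontaris, ``A $U(3)_C\times U(3)_L\times U(3)_R$ gauge symmetry from intersecting D-branes,'' arXiv:0802.4301.
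\bibitem{CLN} C.-M.~Chen, T.~Li and D.~V.~Nanopoulos, ``Standard-like model building on Type II orientifolds,'' hep-th/0509059.
\bibitem{MLS} A.~Mansha, T.~Li and M.~Sabir, ``Revisiting the ${\cal N}=1$ supersymmetric trinification models from intersecting D6-branes,'' arXiv:2406.07586.
\bibitem{GH} F.~Gmeiner and G.~Honecker, ``Millions of Standard Models on $\Z_6'$?,'' arXiv:0806.3039, Appendix E.
\bibitem{ADKS} P.~Anastasopoulos, T.~P.~T.~Dijkstra, E.~Kiritsis and A.~N.~Schellekens, Nucl. Phys. B {\bf 759} (2006) 83 [hep-th/0605226].
\bibitem{Sing} J.~P.~Conlon, A.~Maharana and F.~Quevedo, arXiv:0810.5660; M.~Cicoli, S.~Krippendorf, C.~Mayrhofer, F.~Quevedo and R.~Valandro, arXiv:1206.5237.
\bibitem{Fth} M.~Cveti\v{c}, D.~Klevers, D.~K.~Mayorga Pe\~na, P.-K.~Oehlmann and J.~Reuter, arXiv:1503.02068.
\bibitem{BCMS} R.~Blumenhagen, M.~Cveti\v{c}, F.~Marchesano and G.~Shiu, ``Chiral D-brane models with frozen open string moduli,'' hep-th/0502095, Section 3 and Appendix. See also S.~F\"orste and G.~Honecker, arXiv:1010.6070.
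\bibitem{PS} ``Three-family supersymmetric Pati-Salam models from intersecting D6-branes on rigid cycles,'' arXiv:2505.03664; ``Three-family supersymmetric Pati-Salam flux models from rigid D-branes,'' arXiv:2512.21141.
\bibitem{AKO} H.~Abe, T.~Kobayashi and H.~Ohki, ``Magnetized orbifold models,'' arXiv:0806.4748.
\bibitem{Ur} A.~M.~Uranga, ``D-brane probes, RR tadpole cancellation and K-theory charge,'' hep-th/0011048.
\bibitem{MS} F.~Marchesano and G.~Shiu, ``Building MSSM flux vacua,'' hep-th/0409132.
\bibitem{CIM} D.~Cremades, L.~E.~Ib\'a\~nez and F.~Marchesano, JHEP {\bf 0307} (2003) 038 [hep-th/0302105].
\bibitem{Inst} R.~Blumenhagen, M.~Cveti\v{c} and T.~Weigand, Nucl. Phys. B {\bf 771} (2007) 113 [hep-th/0609191]; L.~E.~Ib\'a\~nez and A.~M.~Uranga, JHEP {\bf 0703} (2007) 052 [hep-th/0609213].
\end{thebibliography}

\end{document}
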